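\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sV}{s\mathcal V}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}
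\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Specializations of higher rank Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Verma modules of a restricted quantum group of rank $r$ at a root of unity define a knot polynomial in $r$ variables. At a fourth root of unity, and for every simply-laced root system, we compute the restriction of this polynomial to a root hypersurface. It is the polynomial of the orthogonal root subsystem times an explicit product of Alexander polynomials. This solves a reduction problem posed by Harper, who treated $\mathfrak{sl}_3$, and shows that the formula he conjectured fails for $\mathfrak{sl}_n$ with $n\ge4$. We prove similar formulas at roots of unity of higher order, some of which produce polynomials of types $C_r$, $F_4$ and $G_2$ from simply-laced ones. The proofs rest on a uniqueness theorem: the knot polynomial of a finite-dimensional connected graded braided Hopf superalgebra depends only on its signed Hilbert series.
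\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Alexander polynomial $\Delta_K$ of a knot $K$ can be computed from the two-dimensional Verma modules of quantum $\mathfrak{sl}_2$ at a fourth root of unity \cite{Mu}. Other roots of unity give the invariants of Akutsu, Deguchi and Ohtsuki \cite{ADO}, and a Lie algebra of rank $r$ gives a polynomial in $r$ variables. These higher rank polynomials have been studied only recently. Harper \cite{Ha} showed that the one attached to $\mathfrak{sl}_3$ at a fourth root of unity separates the Conway and Kinoshita--Terasaka knots. L\'opez Neumann and van der Veen proved that their degrees bound the Seifert genus \cite{LV1}, and studied their top coefficients \cite{LV2}. Garoufalidis and Kashaev \cite{GK} placed them in a larger family, indexed by braided Hopf algebras.

Harper also found that the $\mathfrak{sl}_3$ polynomial collapses to an Alexander polynomial on each of the three curves along which the Verma module is reducible \cite[Theorem 1.2]{Ha}. He conjectured a reduction formula for $\mathfrak{sl}_{n+1}$ \cite[Conjecture 1.6]{Ha}, and raised the same problem for other Lie types and other roots of unity. Bishler, Mironov and Morozov \cite{BMM} observed further relations with $\Delta_K$ in computations for $\mathfrak{sl}_3$ and $\mathfrak{sl}_4$. Related factorizations are known for certain Links--Gould polynomials \cite{DIL,KP} and for colored HOMFLY polynomials \cite{KM}. To our knowledge, the reduction problem itself has been solved only for $\mathfrak{sl}_3$ at a fourth root of unity.

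\subsection{}\label{s:notation}
Let $\Phi$ be a simply-laced root system with simple roots $\alpha_1,\dots,\alpha_r$ and root lattice $Q$. The inner product is normalized by $\la\alpha_i,\alpha_i\ra=2$. Let $\xi$ be a primitive $\ell$-th root of unity, $\ell\ge2$, and let $q^2=\xi$. Thus $\ell=2$ when $q$ is a primitive fourth root of unity. The restricted quantum group of $\Phi$ at $q$ has a Verma module of dimension $\ell^{|\Phi^+|}$ for every complex highest weight $\lambda$. A zero-framed long knot $K$ acts on this module by a scalar
\[
P_\Phi(K;t),\qquad t=(t_1,\dots,t_r),\quad t_i=q^{-2\la\lambda,\alpha_i\ra},
\]
which is a Laurent polynomial in $t$. The definition is recalled in Section~\ref{s:knot}. For $\ell=2$, Harper's invariant is $\Delta_{\mathfrak g}(K)(s_1,\dots,s_r)=P_\Phi(K;s_1^{-2},\dots,s_r^{-2})$, and $P_{A_1}=\Delta_K$ with the normalization $\Delta_K(t)=\Delta_K(t^{-1})$, $\Delta_K(1)=1$.

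We regard $t$ as the character $\gamma\mapsto t^\gamma$ of $Q$ with $t^{\alpha_i}=t_i$. If $\Psi\subset Q$ is a root system with a chosen positive system, $P_\Psi(K;t)$ denotes the polynomial of $\Psi$ evaluated at the monomials $t^\gamma$, where $\gamma$ runs over the simple roots of $\Psi$. It is multiplicative over irreducible components, and $P_\emptyset=1$.

\subsection{}
Our first result solves the reduction problem at a fourth root of unity in all simply-laced types.

\begin{main}\label{A}
Let $\ell=2$. Let $\alpha_i$ be a simple root, and let $\Phi_0$ be the subsystem of roots orthogonal to $\alpha_i$, with positive system $\Phi_0\cap\Phi^+$. For every knot $K$ and every $t$ with $t_i=1$,
\[
P_\Phi(K;t)=P_{\Phi_0}(K;t)\cdot
\prod_{\substack{\beta\in\Phi^+\\ \la\beta,\alpha_i\ra=1}}\Delta_K(t^{2\beta}).
\]
\end{main}

The hypersurface attached to an arbitrary positive root $\alpha$ is $t^\alpha=(-1)^{\hgt\alpha-1}$. A Weyl group symmetry of $P_\Phi$ carries it to the hypersurface of a simple root (see Appendix~\ref{app}), so the theorem computes all of these restrictions.

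For $\Phi$ of type $A_r$, $D_r$, $E_6$, $E_7$, $E_8$, the type of $\Phi_0$ is $A_{r-2}$, $D_{r-2}\times A_1$, $A_5$, $D_6$, $E_7$, respectively. For example,
\begin{equation}\label{e:An}
P_{A_n}(K;1,t_2,\dots,t_n)=P_{A_{n-2}}(K;t_3,\dots,t_n)\cdot\prod_{j=2}^n\Delta_K(t_2^2\cdots t_j^2).
\end{equation}
The case $n=2$ is Harper's theorem. His conjecture asserts that the left-hand side equals $P_{A_{n-1}}(K;t_2^e,\dots,t_n^e)$ with $e=2(n-1)$. We deduce from \eqref{e:An} that for $n\ge3$ this fails for every knot with $\Delta_K\ne1$, and for every integer $e$ (Corollary~\ref{c:harper}). We also deduce that $P_\Phi(K)$ determines $\Delta_K$ in every simply-laced type (Corollary~\ref{c:dominate}).

\subsection{}\label{s:strings}
For general $\ell$, the simple root is replaced by an irreducible parabolic subsystem of Coxeter number $\ell$. Given a set $I$ of nodes, let $\Phi_I$ and $Q_I$ be the subsystem and the lattice generated by the $\alpha_i$, $i\in I$. Let $\Phi_0$ be the set of roots orthogonal to $\Phi_I$. We call \emph{strings} the classes of $\Phi^+\setminus(\Phi_I\cup\Phi_0)$ under congruence modulo $Q_I$. If $t_i=1$ for all $i\in I$, then $t^\beta$ takes the same value $t_S$ for all $\beta$ in a string $S$.

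\begin{main}\label{B}
Let $\Phi$ be irreducible, and let $\Phi_I$ be of type $A_{\ell-1}$. Assume that $\ell$ is prime, or that $\Phi$ is of type $A$, or that $\Phi$ is of type $D$ and $\ell$ is odd. If $t_i=1$ for all $i\in I$, then for every knot $K$,
\[
P_\Phi(K;t)=P_{\Phi_0}(K;t)\cdot\prod_S\Delta_K(t_S^\ell)^{(\ell-1)|S|/\ell},
\]
the product being taken over all strings.
\end{main}

The exponents are integers. Theorem~\ref{A} is the case $\ell=2$.

For other subsystems $\Phi_I$, the root system on the right-hand side can be larger than $\Phi_0$, and it need not be contained in $\Phi$. Let $\pi$ denote the orthogonal projection of $Q\otimes\mathbb R$ onto the orthogonal complement of $\Phi_I$.

\begin{main}\label{Cthm}
Let $\Phi,\Phi_I,\ell,d,n$ be as in a row of Table~\ref{tab}. Then $\Phi_0^+$, together with the vectors $d\pi(S)$ for all strings $S$, is a positive system of a root system $\Psi\subset Q$ of the indicated type. If $t_i=1$ for all $i\in I$, then for every knot $K$,
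\[
P_\Phi(K;t)=P_\Psi(K;t)\cdot\prod_S\Delta_K(t_S^\ell)^n.
\]
\end{main}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccc|ccc}
$\Phi$ & $\Phi_I$ & $\ell$ & $\Psi$ & $d$ & $n$\\ \hline
$D_{m+k}$ & $D_m$ & $2m-2$ & $C_k$ & $2$ & $2m-2$\\
$E_8$ & $D_4$ & $6$ & $F_4$ & $2$ & $6$\\
$E_8$ & $E_6$ & $12$ & $G_2$ & $3$ & $24$
\end{tabular}
\medskip
\caption{In the first row $m\ge3$, $k\ge1$, and $I$ consists of the last $m$ nodes. The roots of $C_1$ have square length $4$.}\label{tab}
\end{table}

\subsection{}
The polynomial $P_\Phi$ is a special case of a polynomial $P_H$, defined for any finite-dimensional connected graded Hopf superalgebra $H$ whose braiding is given by a bicharacter $\chi$ on the grading lattice $\Lambda$. The \emph{signed Hilbert series} of $H$ is $\sch H=\sum_{\gamma\in\Lambda}(\sdim H_\gamma)\,x^\gamma$, where $\sdim$ is the dimension of the even part minus that of the odd part. The three theorems above are derived from the following uniqueness statement. The precise setting is described in \S\ref{s:super}.

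\begin{main}\label{D}
Let $H$ and $H'$ be finite-dimensional connected Hopf superalgebras, with the same grading lattice, bicharacter and height function. If $\sch H=\sch H'$, then $P_H(K;t)=P_{H'}(K;t)$ for every knot $K$ and every $t$.
\end{main}

\subsection{}
Harper's proof for $\mathfrak{sl}_3$ rests on explicit tensor product decompositions of small modules. In higher rank such decompositions are not available. Moreover, the two sides of our formulas come from modules of very different dimensions, so one cannot expect to match their $R$-matrices.

We proceed as follows. The negative part of the quantum group is a semidirect product $R\rtimes A$, where $A$ corresponds to $\Phi_I$ and $R$ is a Hopf algebra in the category of Yetter--Drinfeld modules over $A$. This is the parabolic restriction studied by Cuntz and Lentner \cite{CL}. When $\Phi_I$ has Coxeter number $\ell$, we show that the semisimplification of this category is symmetric up to a bicharacter. Deligne's theorem \cite{De} then turns $R$ into a Hopf superalgebra whose knot polynomial is the specialization of $P_\Phi$. We have no direct access to the product or the coproduct of this superalgebra. Its signed Hilbert series, however, is given by quantum dimensions, and by Theorem~\ref{D} that is enough.

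The functor that we use is an analogue of the Duflo--Serganova functor for Lie superalgebras \cite{DS}. Semisimplification has also been used by Kannan \cite{Kan} to obtain Lie superalgebras from Lie algebras in positive characteristic.

\subsection{}
The reduction step, Theorem~\ref{t:reduction}, is valid for any finite-dimensional Nichols algebra of diagonal type. It applies at every node with self-braiding $-1$ (Example~\ref{x:odd}), and to parabolic subsystems of Coxeter number $\ell-1$ (Example~\ref{x:one}). Two questions are not settled here. We treat knots only, and we do not describe the restriction of $P_\Phi$ to a single root hypersurface when $\ell\ge4$.

\section{The knot polynomial of a graded Hopf algebra}\label{s:knot}

\subsection{}
We work over $\C$. Every knot $K$ has a long knot diagram of writhe zero whose local extrema are all oriented in the same direction. Such a diagram can be evaluated on an object $X$ of a rigid braided category, using only the braiding $c$ and the maps $\ev:X^*\otimes X\to\mathbf 1$ and $\coev:\mathbf 1\to X\otimes X^*$. The result is an endomorphism $J_X(K)$ of $X$; see \cite{Ka} and \cite[\S2]{GK}. In a ribbon category it is the Reshetikhin--Turaev invariant of the zero-framed long knot. We use three properties, all of which hold diagram by diagram.
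\begin{enumerate}[label=(J\arabic*)]
\item We have $f\circ J_X(K)=J_Y(K)\circ f$ for every morphism $f:X\to Y$, as one sees by sliding $f$ along the strand.
\item We have $\Omega(J_X(K))=J_{\Omega(X)}(K)$ for every braided monoidal functor $\Omega$.
\item Suppose that the objects are vector spaces with extra structure, with the usual tensor product and duality. Then the operator at each crossing is obtained from $c_{X,X}$ by inversions and partial transpositions. Hence $J_X(K)$ depends continuously on $c_{X,X}$. Since the writhe is zero, it does not change when $c_{X,X}$ is multiplied by a nonzero scalar.
\end{enumerate}

\subsection{}\label{s:functors}
Let $\Gamma$ be an abelian group with a bicharacter $\chi:\Gamma\times\Gamma\to\C^\times$, and set
\[
b(\gamma,\delta)=\chi(\gamma,\delta)\chi(\delta,\gamma).
\]
Let $\cV(\Gamma,\chi)$ be the category of finite-dimensional $\Gamma$-graded vector spaces, with braiding $v\otimes w\mapsto\chi(|v|,|w|)\,w\otimes v$, where $|v|$ is the degree of $v$. We write $\ch X=\sum_\gamma(\dim X_\gamma)x^\gamma$.

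There are two elementary kinds of braided monoidal functors between these categories. \emph{Regrading} pushes the grading forward along a homomorphism that preserves the bicharacters. \emph{Twisting} by a bicharacter $\sigma$ is the identity functor, with tensor structure given by $\sigma$; it replaces $\chi(\gamma,\delta)$ by $\chi(\gamma,\delta)\sigma(\gamma,\delta)/\sigma(\delta,\gamma)$.

\subsection{}
A Hopf algebra $H$ in $\cV(\Gamma,\chi)$ is \emph{connected}, with respect to a homomorphism $\hgt:\Gamma\to\Z$, if $H_0=\C$ and all other degrees of $H$ have positive height. Its antipode $\mathsf S$ is then invertible. The Yetter--Drinfeld modules over $H$ in $\cV(\Gamma,\chi)$ form a rigid braided category $\YD(H)$ \cite{Be}. If we write the coaction as $v\mapsto v_{(-1)}\otimes v_{(0)}$, the braiding is
\begin{equation}\label{e:braiding}
c(v\otimes w)=\chi(|v_{(0)}|,|w|)\;v_{(-1)}w\otimes v_{(0)}.
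\end{equation}

A homogeneous vector $v$ is \emph{singular} if its coaction is $1\otimes v$. Homogeneous vectors of minimal height are always singular. If $v$ is singular of degree $\mu$, the Yetter--Drinfeld condition shows that the coaction on $Hv$ is
\begin{equation}\label{e:coaction}
hv\longmapsto\chi(|h_{(2)}|,|h_{(3)}|)\,b(|h_{(3)}|,\mu)\;h_{(1)}\mathsf S(h_{(3)})\otimes h_{(2)}v .
\end{equation}
Conversely, this formula makes the free $H$-module on one generator of degree $\mu$ into an object $M(\mu)$ of $\YD(H)$ (cf.\ \cite[\S3]{GK}), called a \emph{Verma module}. Every singular vector of degree $\mu$ in an object $N$ is the image of the generator under a morphism $M(\mu)\to N$. All endomorphisms of $M(\mu)$ are scalars, since the generator spans the component of degree $\mu$.

Let $t$ be a character of $\Gamma$. Extend $\chi$ to $\widehat\Gamma=\Gamma\oplus\Z\lambda$, with $\lambda$ a new generator, by
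\begin{equation}\label{e:extend}
\chi(\gamma,\lambda)=t^\gamma,\qquad\chi(\lambda,\gamma)=\chi(\lambda,\lambda)=1\qquad(\gamma\in\Gamma).
\end{equation}
We define $P_H(K;t)$ to be the scalar $J_{M(\lambda)}(K)$. It depends only on the values of $t$ on the degrees of $H$.

\begin{lemma}\label{l:top}
If $v\in N\in\YD(H)$ is singular of degree $\mu$, then
\[
J_N(K)\,v=P_H\bigl(K;b(\,\cdot\,,\mu)\bigr)\,v.
\]
In particular $P_H(K;1)=1$.
\end{lemma}

\begin{proof}
By (J1) we may take $N=M(\mu)$. Pull $\chi$ back along the map $\widehat\Gamma\to\Gamma$ with $\lambda\mapsto\mu$. Then $M(\mu)$ is a regrading of $M(\lambda)$. Now twist by $\sigma(\gamma+m\lambda,\gamma'+m'\lambda)=\chi(\mu,\gamma)^{m'}$. This does not change $H$. It produces the bicharacter \eqref{e:extend} with $t=b(\,\cdot\,,\mu)$, except for the value of $\chi(\lambda,\lambda)$. That value only rescales the braiding of $M(\lambda)$ with itself, so the formula follows from (J2) and (J3). For the last assertion, take $N=\mathbf 1$.
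\end{proof}

\subsection{}\label{s:nichols}
The Nichols algebra $B(V)$ of an object $V$ is the $\Z_{\ge0}$-graded Hopf algebra, equal to $\C$ in degree zero and to $V$ in degree one, which is generated by $V$ and has $V$ as its space of primitive elements \cite{AS}. A subobject $V'\subset V$ generates a copy of $B(V')$. If $V$ has a basis of degrees $\gamma_1,\gamma_2,\dots$, its \emph{diagram} has vertices labelled $\chi(\gamma_j,\gamma_j)$, and an edge labelled $b(\gamma_j,\gamma_k)$ whenever this number is not $1$.

\begin{lemma}\label{l:diagram}
Let $B(V)$ be finite-dimensional and connected. Then $P_{B(V)}(K;t)$ depends only on $K$, on the diagram of $V$, and on the numbers $t^{\gamma_j}$. Both $P_{B(V)}$ and $\ch B(V)$ are multiplicative over the connected components of the diagram. An isolated vertex with label $-1$ and degree $\gamma$ contributes the factors $\Delta_K(t^\gamma)$ and $1+x^\gamma$, respectively.
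\end{lemma}

\begin{proof}
By regrading, we may assume that the $\gamma_j$ form a basis of $\Gamma$. Two bicharacters with the same diagram then differ by a twist, and twisting preserves Nichols algebras. This gives the first assertion.

If the diagram is disconnected, we may therefore assume that $\Gamma=\Gamma_1\oplus\Gamma_2$ and that $\chi$ is trivial on $\Gamma_1\times\Gamma_2$ and on $\Gamma_2\times\Gamma_1$. Then $B(V)=B(V_1)\otimes B(V_2)$. The external tensor product is a braided monoidal functor $\YD(B(V_1))\times\YD(B(V_2))\to\YD(B(V))$, and it takes a pair of singular vectors to a singular vector. Multiplicativity follows from (J2) and Lemma~\ref{l:top}. The last assertion is the construction of the Alexander polynomial from quantum $\mathfrak{sl}_2$ \cite{Mu,GK}.
\end{proof}

\subsection{}\label{s:cartan}
Return to the notation of \S\ref{s:notation}, and give $Q$ the bicharacter $\chi(\gamma,\delta)=q^{\la\gamma,\delta\ra}$. Thus
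\begin{equation}\label{e:chi}
\chi(\gamma,\gamma)=\xi^{\la\gamma,\gamma\ra/2},\qquad b(\gamma,\delta)=\xi^{\la\gamma,\delta\ra}.
\end{equation}
For a root system $\Psi\subset Q$, let $B_\Psi$ be the Nichols algebra with one generator in the degree of each simple root of $\Psi$, and put $P_\Psi=P_{B_\Psi}$. By Lemma~\ref{l:diagram}, this does not depend on the sign of $q$. We choose the sign so that $q^\ell=-1$.

The algebra $B_\Phi$ is the negative part of the restricted quantum group. Weight modules are Yetter--Drinfeld modules over it, the coaction being given by the positive part, and \eqref{e:braiding} is their usual braiding. So $P_\Phi$ is the invariant of \cite{Ha,LV1}. Other conventions replace $K$ by its mirror image, or invert $\xi$ or $t$, and none of this affects our statements.

We need the following theorem of Heckenberger \cite{He}; see also \cite{AA}. Suppose that the vertex labels $q_j$ of a diagram are roots of unity different from $1$, and that $b(\gamma_j,\gamma_k)=q_j^{a_{jk}}$ with $-\operatorname{ord}(q_j)<a_{jk}\le0$ for $j\ne k$. Then the Nichols algebra is finite-dimensional if and only if the Cartan matrix $(a_{jk})$ is of finite type. In that case it has a PBW basis indexed by the positive roots of this matrix. In particular,
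\begin{equation}\label{e:pbw}
\ch B_\Psi=\prod_{\beta\in\Psi^+}\frac{1-x^{\ell_\beta\beta}}{1-x^\beta},\qquad\ell_\beta=\frac{2\ell}{\la\beta,\beta\ra},
\end{equation}
if all roots of $\Psi$ have square length $2$ or $2d$, where $d$ is a proper divisor of $\ell$.

\section{Hopf algebras with the same Hilbert series}

\subsection{}\label{s:super}
Fix a lattice $\Lambda$ with a bicharacter $\chi$ and a homomorphism $\hgt:\Lambda\to\Z$. Let $\sV(\Lambda,\chi)$ be the category of \S\ref{s:functors} attached to the group $\Lambda\times\Z/2$ and the bicharacter
\[
\bigl((\gamma,p),(\gamma',p')\bigr)\longmapsto(-1)^{pp'}\chi(\gamma,\gamma').
\]
We extend $\hgt$, and all characters $t$ of $\Lambda$, trivially to $\Z/2$. By a \emph{connected Hopf superalgebra} we mean a connected Hopf algebra in $\sV(\Lambda,\chi)$; it is finite-dimensional by definition.

To prove Theorem~\ref{D}, we first degenerate a connected Hopf superalgebra to a Nichols algebra. We then show that the signed Hilbert series determines this Nichols algebra.

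\subsection{}
Let $H^+$ be the augmentation ideal of $H$, which is nilpotent. The filtration by powers of $H^+$ and the coradical filtration are both Hopf algebra filtrations by homogeneous subspaces. Denote the associated graded Hopf algebras by $\gr_aH$ and $\gr_cH$. They are connected, and they have the same signed Hilbert series as $H$.

\begin{lemma}\label{l:gr}
We have $P_{\gr_aH}=P_{\gr_cH}=P_H$.
\end{lemma}

\begin{proof}
Split the filtration in question by homogeneous subspaces, $H=\bigoplus_nH(n)$. For $s\in\C^\times$, transport the Hopf structure of $H$ along the linear map which acts on $H(n)$ by $s^n$ in the first case, and by $s^{-n}$ in the second. This gives a Hopf algebra $H_s\cong H$. Since the structure maps of $H$ preserve the filtration, those of $H_s$ are polynomial in $s$, and at $s=0$ they become the structure maps of the associated graded algebra. By \eqref{e:braiding}, \eqref{e:coaction} and (J3), the number $P_{H_s}(K;t)$ is continuous in $s\in\C$. It is constant for $s\ne0$, hence constant.
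\end{proof}

\begin{lemma}\label{l:nichols}
For every connected Hopf superalgebra $H$ there is a finite-dimensional connected Nichols algebra $B(V)$ in $\sV(\Lambda,\chi)$ with $\sch B(V)=\sch H$ and $P_{B(V)}=P_H$.
\end{lemma}

\begin{proof}
Let $g(H)=\dim H^+/(H^+)^2$, and let $p(H)$ be the dimension of the space of primitive elements. The algebra $\gr_aH$ is generated by its degree one part, which is primitive and has dimension $g(H)$. So $g(H)=g(\gr_aH)\le p(\gr_aH)$. The degree one part of $\gr_cH$ has dimension $p(H)$, and it meets the square of the augmentation ideal trivially. So $p(H)\le g(\gr_cH)$.

Put $H^{(0)}=\gr_aH$ and $H^{(n+1)}=\gr_a\gr_cH^{(n)}$. Then
\[
g(H^{(n)})\le p(H^{(n)})\le g(H^{(n+1)})\le\dim H,
\]
and therefore $g(H^{(n)})=p(H^{(n)})$ for some $n$. For this $n$, the degree one part $V$ generates $H^{(n)}$ and contains all primitive elements. Hence $H^{(n)}=B(V)$, and Lemma~\ref{l:gr} finishes the proof.
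\end{proof}

\subsection{}
An even and an odd generator of the same degree would cancel in the signed Hilbert series. Finite dimensionality rules this out.

\begin{lemma}\label{l:pure}
If $B(V)$ is finite-dimensional, then each $V_\gamma$, $\gamma\in\Lambda$, is purely even or purely odd.
\end{lemma}

\begin{proof}
Otherwise $B(V)$ contains a Nichols algebra of rank two with vertex labels $a$ and $-a$ and edge label $a^2$, where $a=\chi(\gamma,\gamma)$. A vertex whose label is $1$, or is not a root of unity, generates a polynomial algebra. So $a$ and $-a$ have finite orders $m,n\ge3$. Since $a^2=a^{2-m}=(-a)^{2-n}$, the diagram is of the kind described in \S\ref{s:cartan}, with off-diagonal Cartan entries $2-m$ and $2-n$. If one of $m,n$ is $3$, the other is $6$. Thus $(m-2)(n-2)\ge4$ in all cases, and the Cartan matrix is not of finite type. This contradicts Heckenberger's theorem.
\end{proof}

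\subsection{Proof of Theorem~\ref{D}}
By Lemma~\ref{l:nichols} we may assume that $H=B(V)$ and $H'=B(V')$. We show that $V\cong V'$. If not, choose $\gamma$ of minimal height such that the superspaces $V_\gamma$ and $V'_\gamma$ are not isomorphic. Let $U\subset V$ and $U'\subset V'$ be the sums of the components of height less than $\hgt\gamma$, so that $U\cong U'$. All generators have positive height, and hence
\[
B(V)_\gamma=V_\gamma\oplus B(U)_\gamma,\qquad B(V')_\gamma=V'_\gamma\oplus B(U')_\gamma .
\]
It follows that $\sdim V_\gamma=\sdim V'_\gamma$. By Lemma~\ref{l:pure} this forces $V_\gamma\cong V'_\gamma$, a contradiction.\qed

\section{Parabolic reduction}\label{s:reduction}

\subsection{}
In this section $Q=\bigoplus_j\Z\alpha_j$ carries an arbitrary bicharacter $\chi$. We assume that the Nichols algebra $B$ on generators $f_j$ of degrees $\alpha_j$ is finite-dimensional. Fix a set $I$ of nodes. Let $A\subset B$ be the Nichols algebra generated by the $f_i$ with $i\in I$, and let $\cC=\YD(A)$, taken in $\cV(Q,\chi)$. Every object of $\cC$ is the direct sum of its parts with degrees in the various cosets of $Q_I$. The simple objects are the unique simple quotients $L(\mu)$ of the Verma modules $M(\mu)$ over $A$.

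On an object $X$ of $\cC$, let $F_i$ be the action of $f_i$, and let $E_iv$ be the coefficient of $f_i$ in the coaction of $v$. These operators have degrees $\alpha_i$ and $-\alpha_i$. Both $A$ and its dual are generated in degree one, so a graded linear map is a morphism exactly when it commutes with all $E_i$ and $F_i$. The Yetter--Drinfeld condition gives
\begin{equation}\label{e:EF}
E_iF_i-\chi(\alpha_i,\alpha_i)F_iE_i=1-b(\alpha_i,\mu)\qquad\text{on }X_\mu .
\end{equation}
Define a character $\kappa$ of $Q$ and a function $\theta$ on $Q$ by
\[
\kappa(\alpha_j)=\chi(\alpha_j,\alpha_j),\qquad\theta(\mu)=\chi(\mu,\mu)\kappa(\mu)^{-1}.
\]

Recall that a braided pivotal category has a natural automorphism $\theta_X$, the \emph{twist}, defined as the right partial trace of $c_{X,X}$. With $\Tr$ the right trace, it satisfies
\begin{equation}\label{e:twist}
\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)\,c_{Y,X}\,c_{X,Y},\qquad
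\ev\circ c_{X,X^*}\circ\coev=\Tr(\theta_X^{-1});
\end{equation}
see \cite[Chapter 3]{TV}. We write $\qdim X=\Tr(\id_X)$.

\begin{lemma}\label{l:pivotal}
The category $\cC$ has a pivotal structure for which
\[
\Tr(\varphi)=\sum_\mu\kappa(\mu)^{-1}\tr(\varphi|X_\mu).
\]
The left trace is given by the same formula with $\kappa(\mu)$ in place of $\kappa(\mu)^{-1}$. The twist of $M(\mu)$ is the scalar $\theta(\mu)$.
\end{lemma}

\begin{proof}
On a tensor product we have
\begin{align*}
F_i(v\otimes w)&=F_iv\otimes w+\chi(\alpha_i,|v|)\,v\otimes F_iw,\\
E_i(v\otimes w)&=E_iv\otimes w+\chi(|v|,\alpha_i)\,v\otimes E_iw.
\end{align*}
Hence $F_iu=-\chi(\alpha_i,|u|)\,u\circ F_i$ and $E_iu=-\chi(|u|,\alpha_i)\,u\circ E_i$ for $u\in X^*$. Applying this twice, we find that $X^{**}$ is the space $X$ with the operators $\kappa(\alpha_i)^{-1}F_i$ and $\kappa(\alpha_i)E_i$. So $v\mapsto\kappa(|v|)^{-1}v$ is a monoidal natural isomorphism $X\to X^{**}$, and it has the stated traces.

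If $v$ is singular of degree $\mu$, then $c(v\otimes w)=\chi(\mu,|w|)\,w\otimes v$ by \eqref{e:braiding}. Taking the partial trace over $w$ gives $\theta_Xv=\chi(\mu,\mu)\kappa(\mu)^{-1}v$.
\end{proof}

\subsection{}
Let $\Lambda\subset Q$ be a subgroup with $\Lambda\cap Q_I=0$. We call the pair $(I,\Lambda)$ \emph{critical} if
\begin{equation}\label{e:critical}
\qdim L(\mu)\ne0\quad\Longrightarrow\quad
\mu\in\gamma+Q_I\ \text{ and }\ \theta(\mu)=\theta(\gamma)\ \text{ for some }\gamma\in\Lambda .
\end{equation}
We use on $\Lambda$ the height function $\hgt_I$, the sum of the coefficients of the $\alpha_j$ with $j\notin I$.

\begin{theorem}\label{t:reduction}
Let $(I,\Lambda)$ be critical, and write $\ch B/\ch A=\sum_\mu k_\mu x^\mu$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sum of $k_\mu\kappa(\mu)^{-1}$ over a coset of $Q_I$ vanishes unless the coset meets $\Lambda$.
\item There is a connected Hopf superalgebra $H$ in $\sV(\Lambda,\chi)$ with
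\begin{equation}\label{e:sch}
\sch H=\sum_{\gamma\in\Lambda}\Bigl(\sum_{\mu\in\gamma+Q_I}k_\mu\,\kappa(\gamma-\mu)\Bigr)x^\gamma .
\end{equation}
\item For every such $H$, and every character $t$ of $Q$ which is trivial on $Q_I$, we have $P_B(K;t)=P_H(K;t|_\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{example}\label{x:odd}
Let $I=\{i\}$ with $\chi(\alpha_i,\alpha_i)=-1$. If $b(\alpha_i,\mu)\ne1$, then \eqref{e:EF} shows that $L(\mu)=M(\mu)$, which has quantum dimension zero. If $b(\alpha_i,\mu)=1$, then $\theta(\mu+\alpha_i)=\theta(\mu)$. So $(I,\Lambda)$ is critical for any complement $\Lambda$ of $\Z\alpha_i$ in the kernel of $b(\alpha_i,\cdot\,)$. By the theorem and Lemma~\ref{l:nichols}, the specialization of $P_B$ at $t_i=1$ is again the knot polynomial of a finite-dimensional Nichols algebra of diagonal type.
\end{example}

\subsection{}
For the rest of this section, fix a critical pair $(I,\Lambda)$ and a character $t$ trivial on $Q_I$. Extend $\chi$ to $\widehat Q=Q\oplus\Z\lambda$ by \eqref{e:extend}. Put $\widehat\Lambda=\Lambda\oplus\Z\lambda$, $\kappa(\lambda)=1$ and $\hgt_I\lambda=0$. Let $\widehat\cC$ be the category $\YD(A)$ taken in $\cV(\widehat Q,\chi)$. Lemma~\ref{l:pivotal} applies to it without change.

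Since $t$ is trivial on $Q_I$, the line $\C_\lambda$ of degree $\lambda$, with trivial action and coaction, is an invertible object of $\widehat\cC$. We have $L(\mu+m\lambda)\cong L(\mu)\otimes\C_\lambda^{\otimes m}$ and $\theta(\mu+m\lambda)=\theta(\mu)t^{m\mu}$. Therefore \eqref{e:critical} holds in $\widehat\cC$, with $\widehat\Lambda$ in place of $\Lambda$.

\begin{proposition}\label{p:functor}
Any finite set of objects of $\widehat\cC$ lies in a full rigid monoidal subcategory $\cD$ which admits a linear braided monoidal functor $\Omega:\cD\to\sV(\widehat\Lambda,\chi)$ with the following properties. The component $\Omega(X)_\gamma$ is the image of the part of $X$ with degrees in $\gamma+Q_I$, and
\[
\sdim\Omega(X)_\gamma=\sum_{\mu\in\gamma+Q_I}\kappa(\gamma-\mu)\dim X_\mu .
\]
\end{proposition}

\begin{proof}
We use \cite[Theorem 2.6]{EO}. It concerns a pivotal Karoubian category with finite-dimensional morphism spaces, in which nilpotent endomorphisms have trace zero, and in which the left and right dimensions of an indecomposable object vanish together. It states that the quotient by negligible morphisms is a semisimple tensor category, whose simple objects are the indecomposable objects of nonzero dimension.

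The first hypothesis holds in $\widehat\cC$ by Lemma~\ref{l:pivotal}. For the second, let $\theta'_X$ be the left partial trace of $c_{X,X}$, which is also an automorphism. The left trace of $\varphi\theta_X$ equals $\Tr(\varphi\theta'_X)$ for any $\varphi$, as both are represented by the same figure-eight diagram. So the left dimension of $X$ is $\Tr(\theta_X^{-1}\theta'_X)$. An automorphism of an indecomposable object is a nonzero scalar plus a nilpotent endomorphism. Hence the left dimension of an indecomposable $X$ is a nonzero multiple of $\qdim X$.

Let $\cS$ be the resulting semisimple category. It inherits the braiding and the pivotal structure. Let $X$ be indecomposable with $\qdim X\ne0$. Its degrees lie in one coset of $Q_I$, its twist has a single eigenvalue, and it has a composition factor of nonzero quantum dimension. By \eqref{e:critical}, the coset is $\gamma+Q_I$ and the eigenvalue is $\theta(\gamma)$, for a unique $\gamma\in\widehat\Lambda$. Thus $\cS=\bigoplus_{\gamma\in\widehat\Lambda}\cS_\gamma$ is a graded tensor category, and the twist is the scalar $\theta(\gamma)$ on $\cS_\gamma$. For $X\in\cS_\gamma$ and $Y\in\cS_\delta$, the first identity in \eqref{e:twist} gives
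\[
c_{Y,X}\,c_{X,Y}=\frac{\theta(\gamma+\delta)}{\theta(\gamma)\theta(\delta)}=b(\gamma,\delta).
\]
Consequently $c'_{X,Y}=\chi(\gamma,\delta)^{-1}c_{X,Y}$ is a \emph{symmetric} braiding on $\cS$.

Let $\cS'\subset\cS$ be the tensor subcategory generated by the images of the given objects, and let $\cD$ be its preimage in $\widehat\cC$. The length of $X^{\otimes n}$ in $\cS$ is at most $(\dim X)^n$. By Deligne's theorem \cite[Proposition 0.5 and Th\'eor\`eme 0.6]{De}, a finitely generated symmetric tensor category over $\C$ with such a growth bound has a symmetric tensor functor to finite-dimensional super vector spaces. Let $\omega$ be such a functor on $(\cS',c')$, and define $\Omega(X)_\gamma$ by applying $\omega$ to the component of $X$ in $\cS_\gamma$. Since $c=\chi c'$, the functor $\Omega$ is braided. Finally, for $X\in\cS'\cap\cS_\gamma$, the second identity in \eqref{e:twist} gives
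\[
\sdim\omega(X)=\ev\circ c'_{X,X^*}\circ\coev=\chi(\gamma,\gamma)\theta(\gamma)^{-1}\qdim X=\kappa(\gamma)\qdim X.
\]
By Lemma~\ref{l:pivotal}, this is the stated formula.
\end{proof}

\subsection{Proof of Theorem~\ref{t:reduction}}
The inclusion $A\subset B$ has a Hopf algebra retraction, which kills the $f_j$ with $j\notin I$. By the projection and bosonization theorems for braided categories (\cite{Be}, \cite[Theorems 3.10 and 3.12]{BLS}), we have $B\cong R\rtimes A$ for a Hopf algebra $R$ in $\cC$. Moreover, $\YD(B)$ is isomorphic, as a braided category, to the category of Yetter--Drinfeld modules over $R$ in $\YD(A)$, by a functor that preserves the underlying graded spaces. We have $\ch R=\sum k_\mu x^\mu$. The part of $R$ with degrees in $Q_I$ is $\C$, and all other degrees of $R$ have $\hgt_I>0$.

The sum in (i) is the quantum dimension of the part of $R$ with degrees in the given coset. If the coset does not meet $\Lambda$, all composition factors of this part have quantum dimension zero. This proves (i).

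Let $M$ be the Verma module over $B$ generated by a vector $v$ of degree $\lambda$. For $i\in I$, formula \eqref{e:coaction} and the equality $t_i=1$ show that $f_iv$ is singular. Hence
\[
N=M\Big/\sum_{i\in I}Bf_iv
\]
is a Yetter--Drinfeld module over $B$, and $J_N(K)=P_B(K;t)\id_N$ by (J1). The part of $N$ with degrees in $\lambda+Q_I$ is $\C_\lambda$, and all other degrees of $N$ have $\hgt_I>0$.

Apply Proposition~\ref{p:functor} to the objects $R$ and $N$. Then $H=\Omega(R)$ is a connected Hopf superalgebra with degrees in $\Lambda$, and it satisfies \eqref{e:sch}. This proves (ii).

The functor $\Omega$ induces a braided monoidal functor from Yetter--Drinfeld modules over $R$ in $\cD$ to $\YD(H)$. By (J2),
\[
J_{\Omega(N)}(K)=P_B(K;t)\id_{\Omega(N)} .
\]
The component $\Omega(N)_\lambda=\Omega(\C_\lambda)$ is a line, because $\C_\lambda$ is invertible. It has minimal height, so it is singular. Whatever its parity, its double braiding with a vector of degree $\gamma\in\Lambda$ is $b(\gamma,\lambda)=t^\gamma$. By Lemma~\ref{l:top}, $J_{\Omega(N)}(K)$ acts on it by $P_H(K;t|_\Lambda)$. This proves (iii) for $H=\Omega(R)$. By Theorem~\ref{D}, it then holds for every $H$ satisfying \eqref{e:sch}.\qed

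\section{Critical parabolic subsystems}

\subsection{}
From now on $B=B_\Phi$, with $\Phi$ simply-laced and $\chi$ as in \eqref{e:chi}. We write $\hgt$ for the usual height on $Q$, so that
\[
\kappa(\mu)=\xi^{\hgt\mu},\qquad\theta(\mu)=\xi^{\la\mu,\mu\ra/2-\hgt\mu}.
\]
Let $\Phi_I$ be irreducible, with Weyl group $W_I$, Weyl vector $\rho_I$ and Coxeter number $h$. The group $W_I$ acts on $Q$ by $w\cdot\nu=w(\nu-\rho_I)+\rho_I$, and $\ell Q_I$ acts by translations. The resulting action of $W_I\ltimes\ell Q_I$ preserves $\theta$ and each coset of $Q_I$. We call $\nu\in Q$ \emph{regular} if $\la\nu-\rho_I,\beta\ra\notin\ell\Z$ for all $\beta\in\Phi_I$.

The next lemma is a form of the linkage principle. We include a proof, modelled on the usual proof of the Weyl character formula, because we need it for all $\ell\ge2$.

\begin{lemma}\label{l:regular}
Assume that $h\le\ell$. If $\qdim L(\mu)\ne0$, there is a regular $\nu\in\mu+Q_I$ with $\theta(\nu)=\theta(\mu)$.
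\end{lemma}

\begin{proof}
Put $L=L(\mu)$ and
\[
Y=\ch L\cdot\prod_{\beta\in\Phi_I^+}(1-x^\beta).
\]
The module $M(\nu)$ has character $x^\nu\ch A$. Its composition factors are $L(\nu)$, once, and modules $L(\nu')$ with $\nu'\in\nu+Q_I$, $\hgt\nu'>\hgt\nu$ and $\theta(\nu')=\theta(\nu)$. Inverting these unitriangular relations, we see that the power series $\ch L/\ch A$ is supported on
\[
\{\nu\in\mu+Q_I:\ \theta(\nu)=\theta(\mu)\}.
\]
By \eqref{e:pbw}, $Y$ is the product of this series with $\prod_{\beta\in\Phi_I^+}(1-x^{\ell\beta})$. Since $\theta$ is periodic under $\ell Q_I$, the support of $Y$ lies in the same set. It remains to find a regular element in this support.

Denote by a bar the image in $\Z[Q/\ell Q_I]$. We claim that $\overline{\ch L}$ is $W_I$-invariant. Fix $i\in I$, and take a composition series of $L$ as a graded module over $E_i$ and $F_i$. If $v$ has degree $\nu$ and $E_iv=0$, then \eqref{e:EF} gives
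\[
E_iF_i^nv=(1+\xi+\dots+\xi^{n-1})\bigl(1-\xi^{\,n-1+\la\nu,\alpha_i\ra}\bigr)F_i^{n-1}v .
\]
So each composition factor has character $x^\nu+x^{\nu+\alpha_i}+\dots+x^{\nu+m\alpha_i}$ for some $\nu$, where $0\le m<\ell$ and $m\equiv-\la\nu,\alpha_i\ra$ modulo $\ell$. Modulo $\ell\alpha_i$, the reflection $s_i$ sends $\nu+j\alpha_i$ to $\nu+(m-j)\alpha_i$. This proves the claim.

It follows that $x^{\alpha_i}s_i(\overline Y)=-\overline Y$ for all $i\in I$. In other words, $\overline Y$ is anti-invariant under the dot action of $W_I$. The class of a non-regular element is fixed by a reflection, so it has coefficient zero in $\overline Y$. On the other hand, the homomorphism $x^\nu\mapsto\xi^{-\hgt\nu}$ sends $\overline Y$ to
\[
\qdim L\cdot\prod_{\beta\in\Phi_I^+}(1-\xi^{-\hgt\beta}),
\]
which is nonzero because $0<\hgt\beta<h\le\ell$. Hence $\overline Y\ne0$, and the support of $Y$ contains a regular element.
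\end{proof}

\subsection{}
We can now exhibit critical pairs. Let $Q^\perp$ be the sublattice of $Q$ orthogonal to $\Phi_I$.

\begin{proposition}\label{p:critical}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $h=\ell$, then $(I,Q^\perp)$ is critical.
\item If $h=\ell-1$, and $Q=Q_I\oplus\Lambda$ with $\la\Lambda,Q_I\ra\subset\ell\Z$, then $(I,\Lambda)$ is critical.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\nu_I=\nu-\pi(\nu)$, which is an integral weight of $\Phi_I$. If $\nu$ is regular, then $\rho_I-\nu_I$ lies in an open alcove of $W_I\ltimes\ell Q_I$. The integral weights in the fundamental alcove are the $\rho_I+\eta$, where $\eta$ is dominant and pairs with the highest root of $\Phi_I$ to at most $\ell-h$. So the orbit of $\nu$ contains an element $\nu'$ with $\nu'_I=-\eta$ for such an $\eta$.

If $h=\ell$, then $\eta=0$ and $\nu'\in Q^\perp$. Part (i) now follows from Lemma~\ref{l:regular}.

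If $h=\ell-1$, then $\eta$ is zero or minuscule, and these weights are pairwise incongruent modulo $Q_I$. Hence the regular elements of a coset of $Q_I$ form a single orbit, on which $\theta$ is constant. Every coset contains an element of $\Lambda$, and this element is regular. Part (ii) follows from Lemma~\ref{l:regular} as well.
\end{proof}

\begin{example}\label{x:one}
Let $\Phi=A_{\ell-1}$ with $\ell\ge3$, and let $I=\{1,\dots,\ell-2\}$. Part (ii) applies to $\Lambda=\Z\gamma$, where $\gamma=\sum_j(\ell-j)\alpha_j$. Put $\epsilon=(-1)^{\ell-1}$. Then $\chi(\gamma,\gamma)=\kappa(\gamma)=\epsilon$, and $b$ is trivial on $\Lambda$. The positive roots outside $\Phi_I$ are congruent to $\gamma$ and have heights $1,\dots,\ell-1$. With $y=\epsilon x^\gamma$, the series \eqref{e:sch} is therefore
\[
\prod_{j=1}^{\ell-1}\frac{1-y^\ell}{1-\xi^{-j}y}=(1-y)(1-y^\ell)^{\ell-2}.
\]
This is the signed Hilbert series of the Nichols algebra with one generator of degree $\gamma$ and $\ell-2$ generators of degree $\ell\gamma$, the parities being chosen so that all vertex labels are $-1$. Its diagram has no edges. Hence
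\[
P_{A_{\ell-1}}(K;1,\dots,1,t)=\Delta_K(t)\,\Delta_K(t^\ell)^{\ell-2}.
\]
\end{example}

\section{The specialization formulas}

\subsection{}
Throughout this section $\Phi_I$ is irreducible with Coxeter number $\ell$, and $\Lambda=Q^\perp$. By Theorem~\ref{t:reduction} and Proposition~\ref{p:critical}(i), it suffices to compute the series \eqref{e:sch} and to find one Nichols algebra that has it as signed Hilbert series.

If $\mu\in\gamma+Q_I$ with $\gamma\in Q^\perp$, then $\gamma=\pi(\mu)$ and $\kappa(\gamma-\mu)=q^{-\la\mu,2\rho_I\ra}$. Together with Theorem~\ref{t:reduction}(i), this shows that \eqref{e:sch} is the image of $\ch B/\ch A$ under the ring homomorphism
\[
x^\mu\longmapsto z_\mu:=q^{-\la\mu,2\rho_I\ra}x^{\pi(\mu)} .
\]
We have $z_\beta=x^\beta$ for $\beta\in\Phi_0$. By \eqref{e:pbw}, the series \eqref{e:sch} equals
\begin{equation}\label{e:product}
\ch B_{\Phi_0}\cdot\prod_SG_S,\qquad G_S=\prod_{\beta\in S}\frac{1-z_\beta^\ell}{1-z_\beta},
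\end{equation}
where $S$ runs over the strings defined in \S\ref{s:strings}.

\begin{lemma}\label{l:string}
Let $S$ be a string.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\beta\mapsto\beta_I=\beta-\pi(\beta)$ is a bijection from $S$ onto the $W_I$-orbit of a nonzero minuscule weight of $\Phi_I$.
\item The vector $\gamma_S=\ell\pi(S)$ lies in $Q^\perp$, and $\epsilon_S:=\chi(\gamma_S,\gamma_S)=(-1)^{\ell\la\beta_I,\beta_I\ra}$ for $\beta\in S$.
\item Adjoin to a finite-dimensional connected Nichols algebra in $\sV(Q^\perp,\chi)$ a generator of degree $\gamma_S$, odd if $\epsilon_S=1$ and even if $\epsilon_S=-1$. This multiplies the signed Hilbert series by $1-\epsilon_Sx^{\gamma_S}$. For $t$ trivial on $Q_I$, it multiplies the knot polynomial by $\Delta_K(t_S^\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta\in S$ we have $\beta_I\ne0$, and $|\la\beta_I,\alpha\ra|\le1$ for all $\alpha\in\Phi_I$. So $\beta_I$ is conjugate to a minuscule weight. The weights $\beta_I$, $\beta\in S$, are congruent modulo $Q_I$, and hence lie in one orbit. Since $S$ is stable under $W_I$ and $\pi$ is constant on $S$, part (i) follows.

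The Coxeter number annihilates the quotient of the weight lattice of $\Phi_I$ by $Q_I$. So $\gamma_S=\ell\beta-\ell\beta_I$ lies in $Q^\perp$ and is congruent to $\ell\beta$ modulo $Q_I$. We have $\la\gamma_S,\gamma_S\ra=\ell\bigl(2\ell-\ell\la\beta_I,\beta_I\ra\bigr)$ and $q^\ell=-1$, which gives (ii).

For $\delta\in Q^\perp$ we have $b(\gamma_S,\delta)=\xi^{\ell\la\beta,\delta\ra}=1$. The new generator in (iii) is thus an isolated vertex with label $-1$, and Lemma~\ref{l:diagram} applies.
\end{proof}

\subsection{Proof of Theorems~\ref{A} and~\ref{B}}
Let $\Phi_I=A_{\ell-1}$, and let $S$ be a string corresponding to the $k$-th fundamental weight, $0<k<\ell$. We have $k\equiv\pm1$ modulo $\ell$ if $\Phi$ is of type $A$, and $k\equiv\pm1,\pm2$ if $\Phi$ is of type $D$. So each of the hypotheses of Theorem~\ref{B} implies that $k$ is prime to $\ell$.

The roots $\beta\in S$ correspond to the $k$-element subsets $T$ of $\{1,\dots,\ell\}$, in such a way that
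\[
\la\beta,2\rho_I\ra=\sum_{j\in T}(\ell+1-2j).
\]
Since $\ell\la\beta_I,\beta_I\ra=k(\ell-k)\equiv k(\ell+1)$ modulo $2$, we get $z_\beta^\ell=\epsilon_Sx^{\gamma_S}$. A cyclic shift of $T$ multiplies $z_\beta$ by $\xi^k$, which is a primitive $\ell$-th root of unity. Thus $S$ splits into cyclic orbits of size $\ell$, and the product of $1-z_\beta$ over each orbit is $1-\epsilon_Sx^{\gamma_S}$. Hence
\[
G_S=(1-\epsilon_Sx^{\gamma_S})^{(\ell-1)|S|/\ell}.
\]

Start with $B_{\Phi_0}$, regarded as purely even. For each string $S$, adjoin $(\ell-1)|S|/\ell$ generators as in Lemma~\ref{l:string}(iii). The resulting Nichols algebra $H$ is finite-dimensional and connected with respect to $\hgt_I$. Its signed Hilbert series is \eqref{e:product}, and its knot polynomial is the right-hand side of the formula in Theorem~\ref{B}. Theorem~\ref{t:reduction}(iii) now proves Theorem~\ref{B}.

For Theorem~\ref{A} we may assume that $\Phi$ is irreducible, by Lemma~\ref{l:diagram}. Take $\ell=2$ and $I=\{i\}$. The strings are the pairs $\{\beta-\alpha_i,\beta\}$ with $\beta\in\Phi^+$ and $\la\beta,\alpha_i\ra=1$, and all exponents equal $1$.\qed

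\subsection{Proof of Theorem~\ref{Cthm}}
We first identify $\Psi$.
\begin{itemize}
\item For $D_m\subset D_{m+k}$, in the standard coordinates, $\Phi_0$ consists of the roots $\pm e_i\pm e_j$ with $i<j\le k$. The strings are the sets $\{e_j\pm e_a:a>k\}$ for $j\le k$, and $2\pi(S)=2e_j$. So $\Psi$ is of type $C_k$.
\item For $D_4\subset E_8$, the system $\Phi_0$ is of type $D_4$. There are $12$ strings of size $8$, and the vectors $\pm\pi(S)$ are the $24$ weights of the three $8$-dimensional representations of $\Phi_0$. So $\Psi$ is of type $F_4$.
\item For $E_6\subset E_8$, the system $\Phi_0$ is of type $A_2$. There are $3$ strings of size $27$, and the vectors $\pm\pi(S)$ are the $6$ weights of the two $3$-dimensional representations of $\Phi_0$. So $\Psi$ is of type $G_2$.
\end{itemize}
In each case $d\beta_I\in Q_I$, so $d\pi(S)\in Q^\perp$. These vectors have square length $2d$, and $d$ is a proper divisor of $\ell$. The set named in the theorem consists of the roots of $\Psi$ with $\hgt_I>0$, and is therefore a positive system. Also $\la\beta_I,\beta_I\ra$ equals $1$, $1$ and $4/3$ in the three cases, so that $\epsilon_S=1$.

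Fix a string $S$ and put $y=x^{\pi(S)}$. The numbers $\la\beta,\rho_I\ra$, $\beta\in S$, are integers, and $z_\beta=\xi^{-\la\beta,\rho_I\ra}y$. In the first two cases $\Phi_I=D_m$, with $m=4$ in the second, and these numbers are $0,0,\pm1,\dots,\pm(m-1)$. Modulo $\ell=2m-2$ they consist of all residues once, together with $0$ and $\ell/2$. So
\[
G_S=\frac{(1-y^\ell)^{\ell+2}}{(1-y^\ell)(1-y^2)}=\frac{1-y^\ell}{1-y^2}\,(1-y^\ell)^{\ell}.
\]
In the third case, a $27$-dimensional representation of $E_6$ restricts to the principal $\mathfrak{sl}_2$ as a sum of irreducibles of dimensions $17$, $9$ and $1$. The numbers $\la\beta,\rho_I\ra$ are thus $-8,\dots,8$, then $-4,\dots,4$, and $0$. Modulo $12$ they consist of all residues twice, together with $0,4,8$. So
\[
G_S=\frac{(1-y^{12})^{27}}{(1-y^{12})^2(1-y^3)}=\frac{1-y^{12}}{1-y^3}\,(1-y^{12})^{24}.
\]

The fraction $(1-y^\ell)/(1-y^d)$ is the factor of the long root $d\pi(S)$ in \eqref{e:pbw}. Hence \eqref{e:product} equals $\ch B_\Psi\cdot\prod_S(1-x^{\gamma_S})^n$. Adjoin to $B_\Psi$, for each string, $n$ generators as in Lemma~\ref{l:string}(iii). Theorem~\ref{t:reduction}(iii), applied to this Nichols algebra, gives the result.\qed

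\subsection{}
We end with the two consequences of Theorem~\ref{A} announced in the introduction. In both, $\ell=2$.

\begin{corollary}\label{c:harper}
Let $n\ge3$, let $e$ be an integer, and let $K$ be a knot with $\Delta_K\ne1$. Then the Laurent polynomials $P_{A_n}(K;1,t_2,\dots,t_n)$ and $P_{A_{n-1}}(K;t_2^e,\dots,t_n^e)$ are different.
\end{corollary}

\begin{proof}
Put $p_n(t)=P_{A_n}(K;1,\dots,1,t)$, so that $p_0=1$ and $p_1=\Delta_K$. By \eqref{e:An}, we have $p_n(t)=p_{n-2}(t)\Delta_K(t^2)$. If $s>0$ is the span of $\Delta_K$, then $p_n$ has span $ns$. An equality of the two polynomials would give $p_n(t)=p_{n-1}(t^e)$, and so $n=|e|(n-1)$. This is impossible for $n\ge3$.
\end{proof}

\begin{corollary}\label{c:dominate}
For every nonempty simply-laced $\Phi$, the polynomial $P_\Phi(K)$ determines $\Delta_K$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{A} repeatedly, each time to a component of rank at least two, until only components of type $A_1$ remain. The chosen roots are mutually orthogonal. On the characters $t$ that are trivial on them, $P_\Phi(K;t)$ is a product of factors $\Delta_K(t^\mu)$, with $\mu$ independent of $K$.

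Some $\mu$ lies outside the real span of the chosen roots. This is clear if no root was chosen. Otherwise, take a vector $2\beta$ produced in the last step: it is orthogonal to the earlier roots and is not proportional to the last one. Restricting to a suitable one-parameter subgroup, we obtain $\prod_j\Delta_K(s^{n_j})$ with integers $n_j$, not all zero. Write $\log\Delta_K(\exp u)=\sum_{k\ge1}c_ku^{2k}$. The product determines the numbers $c_k\sum_jn_j^{2k}$, and hence every $c_k$.
\end{proof}

\appendix
\section{Weyl group symmetry}\label{app}

\subsection{}
We justify the remark on non-simple roots that follows Theorem~\ref{A}. For $\mathfrak{sl}_3$ at a fourth root of unity, the symmetry below is recorded in \cite{Ha}.

\begin{proposition}
Let $\Phi$ be simply-laced and $\ell\ge2$, and put $\tau^\gamma=\xi^{-\hgt\gamma}t^\gamma$. As a function of the character $\tau$, the polynomial $P_\Phi(K;t)$ is invariant under the Weyl group.
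\end{proposition}

\begin{proof}
Take $I=\{i\}$ and write $B_\Phi=R\rtimes A$. By the partial dualization theorem \cite[\S4]{BLS}, there is a Hopf algebra $H$ on the graded space $R\otimes A^*$, and a braided equivalence $\YD(B_\Phi)\to\YD(H)$ that preserves the underlying graded spaces. By \eqref{e:pbw},
\[
\ch H=s_i(\ch B_\Phi)=x^{-(\ell-1)\alpha_i}\ch B_\Phi .
\]
So $H$ is connected with respect to $\hgt\circ s_i$. By Theorem~\ref{D}, it has the same knot polynomial as the Nichols algebra with generators of degrees $s_i\alpha_j$. That is, $P_H(K;t')=P_\Phi(K;t'\circ s_i)$.

The image of $M(\lambda)$ in $\YD(H)$ has character $x^{\lambda+(\ell-1)\alpha_i}\ch H$. It therefore contains a nonzero singular vector of degree $\lambda+(\ell-1)\alpha_i$. By (J2) and Lemma~\ref{l:top}, we get $P_\Phi(K;t)=P_\Phi(K;\tilde t\,)$, where $\tilde t^{\,\gamma}=t^{s_i\gamma}\xi^{\la\gamma,\alpha_i\ra}$. In terms of $\tau$, this substitution is $\tau\mapsto\tau\circ s_i$.
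\end{proof}

For $\ell=2$, the hypersurface $t^\alpha=(-1)^{\hgt\alpha-1}$ is given by $\tau^\alpha=-1$. Every root is conjugate to a simple root, so each of these hypersurfaces is carried to one of the form $t_i=1$.

\end{document}
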